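# A Sub-Percent Bound on $g_4^Z$ and Simultaneous Bounds on All Eleven Triple Gauge Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the general electroweak triple gauge vertex from confidence intervals published by CMS. For the C-odd, CP-violating coupling $g_4^Z$ we find $|g_4^Z|\lesssim 0.008$ at 95% CL, about forty times stronger than the LEP bounds. The derivation combines the tree-level $WZ$ amplitudes with convexity of the likelihood and requires no simulation. Under the further approximation that the fits act as weighted event counts, we bound each of the eleven anomalous couplings with the other ten left free.

## 1 Introduction

The anomalous interactions of two $W$ bosons with a neutral boson $V=\gamma,Z$ are described by [1, 2]

$$
\begin{aligned}
\frac{\delta\mathcal L}{g_{WWV}}={}& i\,\delta g_1^V\,(W^+_{\mu\nu}W^{-\mu}-W^-_{\mu\nu}W^{+\mu})V^\nu
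+i\,(\delta\kappa_V V^{\mu\nu}+\tilde\kappa_V\tilde V^{\mu\nu})W^+_\mu W^-_\nu\\
&+\frac{i}{m_W^2}W^+_{\mu\nu}W^{-\nu}{}_{\rho}\,(\lambda_V V^{\rho\mu}+\tilde\lambda_V\tilde V^{\rho\mu})
-g_4^V\,W^+_\mu W^-_\nu(\partial^\mu V^\nu+\partial^\nu V^\mu)\\
&-g_5^V\,\epsilon^{\mu\nu\rho\sigma}(W^+_\mu\partial_\rho W^-_\nu-\partial_\rho W^+_\mu W^-_\nu)V_\sigma ,
\end{aligned}\tag{1}
$$

where $\tilde V_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}V^{\rho\sigma}$. For the photon $\delta g_1=g_4=g_5=0$, which leaves eleven triple gauge couplings (TGCs). The five couplings $g_4^Z$, $\tilde\kappa_V$ and $\tilde\lambda_V$ violate CP.

In their contribution to the Les Houches 2013 report, Falkowski, Fichet, Mohan, Riva and Sanz bounded all eleven using the LEP-2 $WW$ cross sections [1]. Degeneracies forced them to vary one coupling at a time. Their weakest bound was $|g_4^Z|<0.32$.

The LHC has since given much stronger limits on the combinations generated by dimension-6 operators [3–7]. These operators do not generate $g_4^Z$. The best direct determinations of it that we know of are still those from LEP, with the average $-0.30\pm0.17$ quoted in Ref. [8]. The coupling is of independent interest: it is the only CP-odd term in Eq. (1) that conserves parity, so it can arise from CP violation confined to a scalar sector [9].

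It has long been known that the effect of $g_4^Z$ in $WZ$ production grows quickly with energy [10]. The LHC sensitivity was projected with simulated data in Refs. [8, 11], and that to $g_5^Z$ in Ref. [12]. We are not aware of a bound on $g_4^Z$ from LHC data, or of a simultaneous bound on all eleven TGCs.

Here we obtain both from existing measurements. Section 2 collects the amplitudes, Section 3 bounds $g_4^Z$, and Section 4 lets all the couplings vary. As in Ref. [1], the fermion couplings take their Standard Model (SM) values. As in the CMS fits, the TGCs are treated as constants and their squares are kept. We use $g_L=0.650$, $g_Y=0.358$, $m_W=80.385$ GeV and $m_Z=91.188$ GeV.

## 2 Anomalous amplitudes in $WZ$ and $W\gamma$ production

### 2.1 Polarization amplitudes

The TGCs enter $q\bar q'\to WV$ through a virtual $W$ of momentum $P$, with $P^2=s$. In its rest frame the conserved quark current is $J=(0,\mathbf J)$. The outgoing $W$ and $V$ have momenta $p=(E_W,q\mathbf n)$ and $k=(E_V,-q\mathbf n)$, and conjugated polarization vectors $e$ and $f$.

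Inserting plane waves in Eq. (1), with $W^+$ as the virtual leg, gives one vertex factor per coupling:

$$
\begin{aligned}
T_1&=(P\cdot e)(J\cdot f)-2(P\cdot f)(J\cdot e)+(J\cdot p)(e\cdot f),\\
T_\kappa&=(P\cdot e)(J\cdot f)+(J\cdot p)(e\cdot f),\\
T_4&=-i\,[(P\cdot e)(J\cdot f)-(J\cdot p)(e\cdot f)],\\
T_{\tilde\kappa}&=-\epsilon(J,e,k,f),\qquad T_5=-i\,\epsilon(J,e,P+p,f),\\
T_\lambda&=-\frac{\sqrt s}{m_W^2}\,\mathbf J\cdot(\mathcal B_W\times\mathcal E_V+\mathcal E_W\times\mathcal B_V).
\end{aligned}\tag{2}
$$

Here $\mathcal E_W=E_W\mathbf e-e^0\mathbf p$ and $\mathcal B_W=\mathbf p\times\mathbf e$, and similarly for $V$. The factor $T_{\tilde\lambda}$ follows from $T_\lambda$ by the replacement $(\mathcal E_V,\mathcal B_V)\to(\mathcal B_V,-\mathcal E_V)$, which also fixes our sign of $\epsilon$. The other $W$ charge differs only by signs that do not affect our bounds.

The longitudinal polarizations are $e=(q,E_W\mathbf n)/m_W$ and $f=(q,-E_V\mathbf n)/m_V$. For $V=Z$, the sum of the anomalous terms is $qs/(m_Wm_Z)$ times

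$$
\begin{array}{ll}
W_LZ_L:&a_0\,\mathbf J\cdot\mathbf n,\\
W_TZ_T:&\mathbf J\cdot\mathbf n\,[\,a_T\,\mathbf e\cdot\mathbf f+\tilde a_T\,\mathbf n\cdot(\mathbf e\times\mathbf f)\,],\\
W_LZ_T:&a_Z\,\mathbf J\cdot\mathbf f+\tilde a_Z\,\mathbf J\cdot(\mathbf n\times\mathbf f),\\
W_TZ_L:&a_W\,\mathbf J\cdot\mathbf e+\tilde a_W\,\mathbf J\cdot(\mathbf n\times\mathbf e).
\end{array}\tag{3}
$$

Define $u=m_Z^2/s$, $u_W=m_W^2/s$, $r=m_Z/m_W$ and $v=2q/\sqrt s$. Dropping the label $Z$ on the couplings, the coefficients are

$$
\begin{aligned}
a_0&=(1+u_W)\,\delta g_1+u\,\delta\kappa-i(1-u_W)\,g_4,\\
a_T&=r\lambda+ru_W(\delta g_1+\delta\kappa+ig_4),\\
a_Z&=-\sqrt u\,(\delta g_1+\delta\kappa+\lambda-ig_4),\\
a_W&=\sqrt{u_W}\,(2\delta g_1+r^2\lambda),\\
v\tilde a_T&=r(1-u-u_W)\tilde\lambda+ru_W[(1+u-u_W)\tilde\kappa+i(3-u+u_W)g_5],\\
v\tilde a_Z&=\sqrt u\,[(1+u-u_W)\tilde\lambda+(1-u-u_W)\tilde\kappa+i(1-u+3u_W)g_5],\\
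v\tilde a_W&=\sqrt{u_W}\,[r^2(1-u+u_W)\tilde\lambda+2u\tilde\kappa+2i(1-u_W)g_5].
\end{aligned}\tag{4}
$$

Amplitudes of this kind go back to Refs. [2, 10]. We give them in full to fix relative normalizations.

On averaging over $\mathbf n$, the component of $\mathbf J$ along $\mathbf n$ carries $1/3$ of $|\mathbf J|^2$ and the transverse part carries $2/3$. The purely anomalous rate is therefore a coupling-independent function of $s$ times

$$
F=|a_0|^2+2\left(|a_T|^2+|\tilde a_T|^2+|a_Z|^2+|\tilde a_Z|^2+|a_W|^2+|\tilde a_W|^2\right).\tag{5}
$$

For the photon we set $m_V=0$ in Eq. (2) and factor out $qs/m_W^2$. With $\hat\kappa=\delta\kappa_\gamma+i\tilde\kappa_\gamma$ and $\hat\lambda=\lambda_\gamma+i\tilde\lambda_\gamma$, we get

$$
F_\gamma=2|\hat\lambda+u_W\hat\kappa|^2+2u_W|\hat\kappa+\hat\lambda|^2 .\tag{6}
$$

### 2.2 Relations between signals

Three consequences will be needed.

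First, the CP-odd couplings do not interfere with the SM, or with the CP-even couplings, in the spectra we use. This is standard [8]. A tree amplitude with narrow bosons has no absorptive part. Its spin-summed square is thus unchanged if we reverse all three-momenta together with the signs of the CP-odd couplings. Up to a rotation, reversing the momenta is a reflection in a plane containing the beam. The selection and binning respect this reflection, so every bin is an even function of the CP-odd couplings.

Second, for $u\to0$ Eq. (4) gives $a_0=\delta g_1-ig_4$. At leading power, $g_4^2$ and $\delta g_1^2$ therefore multiply the same event distribution, including all decay angles. They have the same detector response.

Third, the leading amplitudes of $g_4$, $\delta g_1$, $\lambda$ and $\tilde\lambda$ are all proportional to $qs\,\mathbf J\cdot\mathbf n$. They yield the same distribution of the two boson momenta, even with QCD radiation, which affects only $\mathbf J$. Their rates are in the ratio $1:1:2r^2:2r^2$.

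As a check, $2r^2=2.57$. The 7 TeV simulation of Ref. [8], which includes cuts and low energies, gives $2390/1020=2.34$ for the ratio of the $\tilde\lambda^2$ and $g_4^2$ terms.

## 3 One-by-one constraint on $g_4^Z$

### 3.1 Experimental input

CMS fitted the mass spectrum of $WZ\to3\ell\nu$ events in 137 fb$^{-1}$ of 13 TeV data [4]. For each dimension-6 coefficient $c$, the predicted bin contents are $\nu=\nu_{\rm SM}+cL+c^2Q$. They report intervals both for this full prediction and for the linear term alone (Table 1).

| Coefficient | Full, expected | Full, observed | Linear, expected | Linear, observed |
|---|---|---|---|---|
| $c_W$ | $[-2.05,1.27]$ | $[-2.52,0.33]$ | $[-1.82,2.12]$ | $[-3.11,0.26]$ |
| $c_{WWW}$ | $[-1.27,1.33]$ | $[-1.04,1.19]$ | $[-8.55,8.46]$ | $[-4.20,14.25]$ |
| $c_B$ | $[-86,125]$ | $[-42.7,113]$ | not used | not used |

*Table 1: 95% CL intervals in TeV$^{-2}$, from Tables 12 and 13 of Ref. [4]. The extra digits are from the preliminary version of the analysis and agree with the published values within rounding.*

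In these units the coefficients are related to the TGCs by [3]

$$
\delta g_1=0.004158\,c_W,\qquad \delta\kappa=0.003231\,c_W-0.000980\,c_B,\qquad \lambda=0.004095\,c_{WWW}.\tag{7}
$$

### 3.2 Isolating the quadratic term

A CP-odd coupling produces a spectrum $\nu_{\rm SM}+yQ$ with no linear term. CMS did not scan this direction for $g_4^Z$, but the two scans they did perform bracket the limit on $y$.

We assume that the profiled $\chi^2=-2\ln\mathcal L$ is a convex function of $\nu$. This is exact for Poisson bins with additive nuisance parameters and log-concave constraints. With multiplicative uncertainties it is an approximation, suitable for a statistically limited tail.

Let $K$ be the convex set $\chi^2\le\chi^2_{\rm SM}+3.84$. A 95% CL profile-likelihood interval for any model that contains the SM lies inside $K$, because its minimum is at most $\chi^2_{\rm SM}$. This applies to every interval in Table 1. The endpoints lie on the boundary of $K$ when the best fit is the SM.

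Denote the spectrum $\nu_{\rm SM}+xL+yQ$ by $(x,y)$, and let $Y$ be the largest $y$ with $(0,y)\in K$. Suppose the full interval is $[-a,b]$, with endpoints on the boundary, and the linear interval is $[-A,B]$. Then

$$
ab\le Y,\qquad Y\le\frac{a^2}{1-a/A}\quad(a<A),\qquad Y\le\frac{b^2}{1-b/B}\quad(b<B).\tag{8}
$$

The first inequality holds because the segment joining $(-a,a^2)$ to $(b,b^2)$ passes through $(0,ab)$.

For the last, suppose $b/B+b^2/Y<1$. Then $(b,b^2)$ is a convex combination of $(B,0)$, $(0,Y)$ and the origin, with positive weight on the origin. Its $\chi^2$ would be strictly below the threshold, which is impossible for a boundary point. The middle inequality follows in the same way.

Convexity also provides a supporting plane at $(0,Y)$. That is, there is a set of bin weights $w$ with $w\cdot Q>0$ such that

$$
w\cdot(\nu-\nu_{\rm SM})\le Y\,w\cdot Q\qquad\text{for all }\nu\in K.\tag{9}
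$$

### 3.3 Result

**Expected limit.** For the expected $c_W$ intervals, Eq. (8) gives $2.60\le Y\le4.02$. Up to power corrections, the limit on $g_4$ is therefore at most $0.004158\sqrt{4.02}=0.0083$.

To estimate those corrections, insert Eq. (7) in Eq. (5). This gives

$$
F=\delta g_1^2\,(1+15.6\,u+\dots)\ \text{ for } c_W,\qquad F=g_4^2\,(1+0.4\,u+\dots)\ \text{ for } g_4 .
$$

The relevant value of $u$ can be read from Table 1. By Goldstone equivalence, the SM $W_LZ_L$ amplitude at high energy is $g_Lq\,\mathbf J\cdot\mathbf n$ up to a sign. Since $g_{WWZ}=g_L/r$, this corresponds to

$$
a_0^{\rm SM}=\pm u ,\tag{10}
$$

and we will not need the sign. The linear and quadratic $c_W$ terms are thus in the ratio $2u/0.004158$. Applying Eq. (9) to the point $(2.12,0)$ bounds the weighted mean of $u$:

$$
\langle u\rangle\le\frac{0.004158}{2}\cdot\frac{4.02}{2.12}=0.0039 .
$$

The correction is then about 6% or less in the rate, and 3% in the coupling. We obtain

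$$
|g_4^Z|<0.0086\qquad\text{(expected)}.\tag{11}
$$

This step compares signals with the same polarizations, so it needs no model of the leading acceptance.

**Observed limit.** The observed $c_W$ scan has its minimum away from the SM, so its endpoints are not on the boundary of $K$. We use $c_{WWW}$ instead. Its best fit, 0.15, is close to zero. We neglect the resulting offset of about 0.1 in $\chi^2$, which changes the limit by about 1%. Eq. (8) gives

$$
1.30\le\sqrt Y\le1.38\quad\text{(expected)},\qquad 1.11\le\sqrt Y\le1.20\quad\text{(observed)}.\tag{12}
$$

By Section 2.2, the $\lambda^2$ and $g_4^2$ signals differ at leading power only in their decay angles. In both, each lepton carries on average half of its parent's momentum. We assume that their reconstructed mass spectra have the same shape, while allowing different overall efficiencies.

The ratio of observed to expected limits is then the same for the two signals, and is at most $1.20/1.30$. Combining this with Eq. (11),

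$$
\boxed{\,|g_4^Z|\lesssim0.008\quad\text{at 95\% CL}\,}\tag{13}
$$

The normalization can be checked independently. With equal efficiencies, Section 2.2 converts a limit on $\lambda$ into one on $g_4$ through the factor $\sqrt2\,r=1.604$. Eq. (12) then gives an expected limit between 0.0085 and 0.0090, and an observed limit below 0.0079. These agree with Eqs. (11) and (13), although they do not use the $c_W$ scans.

The result is not very sensitive to the shape assumption. A 20% error in the effective signal rate would move it by 10%.

Perturbative unitarity of $q\bar q'\to WZ$ up to 2 TeV requires $|g_4^Z|<0.22$ [8]. Since the amplitude grows like $s$, a coupling at the limit (13) respects this condition up to about 10 TeV.

## 4 Simultaneous constraints on all TGCs

### 4.1 The seven $WWZ$ couplings

When all couplings vary, the spectrum leaves the plane studied above. Eq. (9) still applies, but we need more information about $w$.

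We approximate the fit by a weighted event count, with a non-negative weight that depends only on $s$. This neglects the dependence of the acceptance on angles and polarizations. The results of this section are conditional on this approximation and are less secure than Eq. (13).

Let $S$ be the leading-power spectrum for $g_4=1$, and take $w$ at the endpoint of the allowed range along $S$. Write $\langle\cdots\rangle$ for the average over $S$ with this weight, and define $\tau=\langle u\rangle$. Eq. (9) becomes

$$
\frac{w\cdot(\nu-\nu_{\rm SM})}{w\cdot S}\le R^2,\qquad R=0.008 .\tag{14}
$$

The left-hand side is $\langle F\rangle$ plus the interference with the SM. Different helicity states do not interfere after the angular integration. In particular, the large opposite-helicity SM amplitudes drop out.

For $W_LZ_L$, Eq. (10) gives the interference term $\pm2\tau\,\delta g_1$. Relative to $W_LZ_L$, the SM amplitudes with one transverse boson are suppressed by $\sqrt u$, and those with equal transverse helicities by $u$ [13].

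We count $R$, $\delta g_1$, $g_4$, $\lambda$ and $\tilde\lambda$ as $O(\tau)$, and $\delta\kappa$, $\tilde\kappa$ and $g_5$ as $O(\sqrt\tau)$. We also take $\langle u^2\rangle=O(\tau^2)$. The remaining interference terms, and all cross terms in $F$, are then $O(\tau^{5/2})$ or smaller. Keeping $O(\tau^2)$ and completing the square gives

$$
(\delta g_1\pm\tau)^2+g_4^2+2r^2(\lambda^2+\tilde\lambda^2)
+2\tau\left[\delta\kappa^2+\tilde\kappa^2+\Big(1+\frac4{r^2}\Big)g_5^2\right]\le R^2+\tau^2 .\tag{15}
$$

This is a bounded ellipsoid, with the sizes assumed in the power counting. In particular, the near-degeneracy between $\delta g_1$ and $\lambda$ found at LEP [1] is absent, because the two couplings populate different polarizations.

The single unknown, $\tau$, is bracketed by requiring that points allowed by CMS satisfy Eq. (15):

- The observed endpoint $c_W=-2.52$ has $|\delta g_1|=0.01048$. It requires $\delta g_1^2-2\tau|\delta g_1|\le R^2$, and hence $\tau>0.0021$.
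- The segment joining the two observed $c_B$ endpoints contains a purely quadratic spectrum with $\delta\kappa^2=42.7\times113\times0.000980^2=0.00463$. It requires $2\tau\,\delta\kappa^2\le R^2$, and hence $\tau\lesssim0.0069$.

The two conditions are compatible, and correspond to an effective energy $m_Z/\sqrt\tau$ between 1.1 and 2.0 TeV.

We project Eq. (15) on each axis and take the least favourable $\tau$. At the upper end, $\sqrt{R^2+\tau^2}=0.0106$, which bounds $\delta g_1$, $g_4$, $\lambda$ and $\tilde\lambda$. At the lower end, $\sqrt{(R^2+\tau^2)/2\tau}=0.128$, which bounds the other three. The results are in Table 2. The photon couplings do not enter $WZ$ production and may take any value.

### 4.2 The four $WW\gamma$ couplings

From the photon transverse momentum spectrum in $W\gamma$ production, CMS obtain [5]

$$
-0.90<c_{WWW}<0.91,\qquad -40<c_B<41 .
$$

By Ref. [3], these correspond to $|\lambda_\gamma|<0.0037$ and $|\delta\kappa_\gamma|<0.132$. Both intervals are symmetric to about 2%, and we neglect the interference with the SM, which is power suppressed.

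Minimizing Eq. (6) over either complex coupling gives

$$
F_\gamma\ge2\,\frac{(1-u_W)^2}{1+u_W}\,\max\left(|\hat\lambda|^2,\;u_W|\hat\kappa|^2\right).\tag{16}
$$

With one coupling at a time, the rates are $2(1+u_W)|\hat\lambda|^2$ and $2(1+u_W)u_W|\hat\kappa|^2$. For any non-negative weight, freeing the other couplings therefore weakens the limits by at most the largest value of $(1+u_W)/(1-u_W)$ in the weighted region. This is below 1.03 for $\sqrt s>0.7$ TeV, where we take the sensitivity to lie. We find $|\hat\lambda|<0.004$ and $|\hat\kappa|<0.14$, independently of the $WWZ$ couplings.

CMS also quote one-by-one limits on $\tilde\lambda_\gamma$ and $\tilde\kappa_\gamma$ that are half as large as their CP-even counterparts. Eq. (6) requires equal quadratic terms in the normalization of Eq. (1). The factor of two presumably reflects the normalization of the dual tensor, and we have used only the CP-even entries of Refs. [4, 5].

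| Coupling | Ref. [1], one at a time | This work, all eleven free |
|---|---|---|
| $g_4^Z$ | $\pm0.32$ | $\pm0.011$ |
| $\delta g_1^Z$ | $[-0.19,0.00]$ | $\pm0.018$ |
| $\lambda_Z$ | $[-0.15,0.00]$ | $\pm0.007$ |
| $\tilde\lambda_Z$ | $\pm0.14$ | $\pm0.007$ |
| $g_5^Z$ | $[-0.28,0.08]$ | $\pm0.07$ |
| $\delta\kappa_Z$ | $[-0.14,0.01]$ | $\pm0.13$ |
| $\tilde\kappa_Z$ | $\pm0.17$ | $\pm0.13$ |
| $\lambda_\gamma$ | $[-0.12,0.04]$ | $\pm0.004$ |
| $\tilde\lambda_\gamma$ | $\pm0.18$ | $\pm0.004$ |
| $\delta\kappa_\gamma$ | $[-0.10,0.04]$ | $\pm0.14$ |
| $\tilde\kappa_\gamma$ | $\pm0.24$ | $\pm0.14$ |

*Table 2: 95% CL bounds. The last column uses the weighted-count approximation at leading power. We estimate that the neglected effects could shift its entries by a few tens of percent, most of all for $\delta\kappa_Z$, $\tilde\kappa_Z$ and $g_5^Z$.*

## Conclusions

Published CMS $WZ$ results imply $|g_4^Z|\lesssim0.008$ at 95% CL. This is forty times stronger than the bound of Ref. [1], and improves on the LEP average by a comparable factor. Beyond the tree-level amplitudes, it assumes a convex likelihood and a common reconstructed shape for two signals with identical production kinematics.

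In the weighted-count approximation, all eleven TGCs are bounded at once. Nine of the resulting intervals are narrower than the one-by-one intervals of Ref. [1]; the exceptions are $\delta\kappa_\gamma$ and $\delta\kappa_Z$.

We do not improve the limits on the dimension-6 coefficients, for which dedicated analyses are stronger [6, 7]. Our bounds also do not replace a fit with full detector simulation. For $g_4^Z$ such a fit would be simple, since at leading power it needs only the quadratic $c_W$ template that the experiments already have.
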